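\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{The generalised Komornik--Loreti constant of ternary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every three-letter alphabet, we determine the base at which the set of unique expansions becomes uncountable.
This base was known only for a set of alphabets of Hausdorff dimension zero, while Steiner had found the corresponding threshold for expansions that avoid one of the letters.
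We show that it is the lower envelope of the thresholds of an explicit list of two-word codes, each of which is given by Thue--Morse--Sturmian substitutions.
Below the critical base all unique expansions are eventually periodic, and above it their values form a set of positive dimension.
\end{abstract}
\maketitle

\section{Introduction and main results}
Let $\beta>1$ and let $A$ be a finite set of real digits.
A sequence in $A^\infty$ is a $\beta$-expansion of $\pi_\beta(u_1u_2\cdots)=\sum_{k\ge1}u_k\beta^{-k}$, and $U_\beta(A)$ is the set of sequences that are the only $\beta$-expansion of their value.
Two thresholds describe the growth of this set:
\[
\mathcal{G}(A)=\inf\{\beta:\,|U_\beta(A)|>2\},\qquad \cK(A)=\inf\{\beta:\,U_\beta(A)\ \text{is uncountable}\}.
\]
For two digits, they are the golden ratio \cite{DK93} and the Komornik--Loreti constant \cite{GS01}.
Both are invariant under affine changes of~$A$, so the next case is $A=\{0,1,m\}$ with $1<m\le2$. We then write $U_\beta(m)$, $\mathcal{G}(m)$ and $\cK(m)$.

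Komornik, Lai and Pedicini \cite{KLP11} found $\mathcal{G}(m)$.
Komornik and Pedicini \cite{KP17} posed the problem of finding $\cK(m)$, and they introduced the more accessible upper bound
\[
\cL(m)=\inf\{\beta:\,U_\beta(m)\cap\{0,1\}^\infty\ \text{is uncountable}\},
\]
which Steiner \cite{St20} determined for all~$m$.
This gives $\cK(m)$ when $\mathcal{G}(m)=\cL(m)$, which happens on a set of Hausdorff dimension zero \cite{BS17,Kw18}.
To our knowledge, the only other known value is $\cK(2)\approx2.536$ \cite{dVK09,AF09}.
The obstacle, pointed out in \cite{St20}, is that the underlying interval map has two holes; see also the introduction of \cite{KSZ22}.
In Theorems~\ref{t:main} and~\ref{t:code} below, we determine $\cK(m)$ for all $m\in(1,2]$.

We write $\ov{v}=vv\cdots$ and $[v|w]=\cdots vvwvv\cdots$, and call the latter word \emph{homoclinic} if $vw\ne wv$.
Suffixes are infinite to the right and are ordered lexicographically.
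Put
\[
\val{u_0u_1\cdots}=\sum_{k\ge0}\frac{u_k}{\beta^k},\qquad \lambda=\frac{m}{\beta-1}.
\]
A one- or two-sided word over $\{0,1,m\}$ satisfies the \emph{upper conditions} if its suffixes obey~\eqref{e:up}, and the \emph{lower conditions} if they obey~\eqref{e:low}:
\begin{align}
\val{0\bv}&\le1, & \val{1\bv}&\le m, \label{e:up}\\
\val{1\bv}&\ge\lambda, & \val{m\bv}&\ge1+\lambda. \label{e:low}
\end{align}
It is \emph{admissible} if it satisfies both, and $V_\beta$ is the set of admissible sequences.
By \cite[Proposition~2.1]{KP17}, the strict versions of these conditions are sufficient for a sequence to be in $U_\beta(m)$, and they are necessary if $\beta\le1+m$.

Let $f_\bu(m)$ and $g_\bu(m)$ be the infima of the bases in which $\bu$ satisfies the upper and the lower conditions respectively.
For the binary words below, $f_\bu$ is non-increasing, $g_\bu$ is increasing, and their graphs meet at one point $m=\mu_\bu$; see \cite[Lemma~2]{St20}.

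By a \emph{code} we mean a morphism $\tau:\{0,1\}^*\to\{0,1,m\}^*$ that is strictly increasing on infinite words. We identify it with the pair $\{\tau(0),\tau(1)\}$ and set
\[
\cL_\tau(m)=\inf\{\beta:\,V_\beta\cap\tau(\{0,1\}^\infty)\ \text{is uncountable}\}.
\]
The code $\{0,1\}$ gives $\cL(m)$.
The other codes that we need are built from the words
\[
w_{2k}=10(01)^k,\qquad w_{2k+1}=10(01)^k0m1\qquad(k\ge0)
\]
and the morphisms
\[
\theta:\ 0\mapsto1,\ 1\mapsto0m,\ m\mapsto01m,\qquad
\psi_i:\ 0\mapsto w_{i+1},\ 1\mapsto w_i,\ m\mapsto w_{i-1}.
\]
On infinite words, $\theta$ is decreasing and $\psi_i$ is increasing.

It remains to fix some parameters.
Let $m_0=\mu_{[01|10]}\approx1.4681$.
Let $m_1\approx1.5359$ and $m_2\approx1.8752$ be the values of $m$ for which the two equations in the corresponding line have a common solution~$\beta$:
\begin{align*}
m_1:&& \val{100m1\ov{10}}&=\lambda, & \val{1\ov{10}}&=m,\\
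m_2:&& \val{10\ov{1}}&=\lambda, & \val{m0\ov{m10}}&=1+\lambda.
\end{align*}
In each line, the solution of the first equation increases with~$m$ and that of the second one decreases.
Finally, let
\[
I_j=\big(\mu_{[1(10)^j|10]},\ \mu_{[1(10)^j|1(10)^{j-1}]}\big)\qquad(j\ge1).
\]
We have $I_1\approx(1.580,1.681)$ and $I_2\approx(1.560,1.579)$, and these intervals accumulate at $\mu_{[10|1]}\approx1.555$.

\begin{theorem}\label{t:main}
For $m\in(1,2]$, let $\mathcal{T}(m)$ consist of $\{0,1\}$ and the codes
\[
\begin{array}{ll}
\{w_{i-1},w_i\},\ \psi_i\theta^n\{1,0m\},\ \psi_i\theta^n\{1,m0\}\quad(i\ge1,\,n\ge0) & \text{if}\ m_0<m<m_1,\\[.5ex]
\{10m,\,1(10)^j\} & \text{if}\ m\in I_j,\\[.5ex]
\theta^n\{1,0m\},\ \theta^{2n}\{m0,\,m101^j\}\quad(n\ge0,\,j\ge1) & \text{if}\ m_2<m\le2.
\end{array}
\]
Then
\[
\cK(m)=\inf_{\tau\in\mathcal{T}(m)}\cL_\tau(m).
\]
In particular, $\cK(m)=\cL(m)$ outside $(m_0,m_1)\cup\bigcup_{j\ge1}I_j\cup(m_2,2]$.
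For $\beta<\cK(m)$, every sequence in $U_\beta(m)$ is eventually periodic.
For $\beta>\cK(m)$, the set $\pi_\beta(U_\beta(m))$ has positive Hausdorff dimension.
\end{theorem}

The numbers $\cL_\tau(m)$ are described by the substitutions of \cite{St20},
\[
L:\ 0\mapsto0,\ 1\mapsto01,\qquad M:\ 0\mapsto01,\ 1\mapsto10,\qquad R:\ 0\mapsto01,\ 1\mapsto1.
\]
A sequence $(\sigma_n)\in\{L,M,R\}^\infty$ is \emph{primitive} if it ends neither with $\ov{L}$ nor with~$\ov{R}$.
A word lying in the image of $\sigma_1\cdots\sigma_n$ for all~$n$ is then called \emph{Thue--Morse--Sturmian}.
Let $\bh_0=[0|1]$ and $\bh_1=[1|0]$.

\begin{theorem}\label{t:code}
Let $\tau$ be a code and $m\in(1,2]$. With all functions evaluated at~$m$,
\[
\cL_\tau=\begin{cases}
g_{\sigma(\bh_0)} & \text{if}\ f_{\sigma(\ov0)}\le g_{\sigma(\bh_0)}\le f_{\sigma(\bh_0)},\ \sigma\in\tau\{L,M,R\}^*M,\\
f_{\sigma(\bh_1)} & \text{if}\ g_{\sigma(\ov1)}\le f_{\sigma(\bh_1)}\le g_{\sigma(\bh_1)},\ \sigma\in\tau\{L,M,R\}^*M,\\
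f_{\tau(\bh_0)} & \text{if}\ f_{\tau(\bh_0)}\ge g_{\tau(\bh_0)},\\
g_{\tau(\bh_1)} & \text{if}\ g_{\tau(\bh_1)}\ge f_{\tau(\bh_1)},\\
f_{\tau(\bu)} & \text{if}\ f_{\tau(\bu)}=g_{\tau(\bu)},\ \bu\ \text{Thue--Morse--Sturmian},
\end{cases}
\]
and one of these cases always occurs.
\end{theorem}

For the code $\{0,1\}$, this is the formula of \cite{St20}, and our proof adapts the one given there.
The combinatorics of one hole on which it rests is also treated in \cite{LM06,GS15,KSZ22}.
The new part is Theorem~\ref{t:main}, which reduces two holes to one.

Here are three examples in which $\cK(m)<\cL(m)$.
\begin{itemize}
\item[(a)] $\cK(3/2)\approx2.3437$ is the solution of $\val{1001\ov{100m1}}=\lambda$, whereas $\cL(3/2)\approx2.370$.
\item[(b)] For $m_2<m\le1.886$, $\cK(m)$ is the solution of $\val{m0\ov{m10}}=1+\lambda$.
\item[(c)] For $1.928\le m\le1.937$, we have $\cK(m)=\dfrac{m+\sqrt{m^2+4(m-1)^2}}{2(m-1)}$.
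\end{itemize}

\section{Proof of the main theorems}
Throughout, \emph{aperiodic} means not eventually periodic.
We begin with the dependence on the base.

\begin{lemma}\label{l:base}
Let $1<\beta<\beta'$.
\begin{itemize}
\item[(i)] There is an $N$ with the following property. If all factors of length $N$ of a word occur in words satisfying the upper (lower) conditions in base~$\beta$, then this word satisfies them strictly in base~$\beta'$. In particular, $V_\beta\subseteq U_{\beta'}(m)$.
\item[(ii)] If a homoclinic word $[v|w]$ is admissible in base~$\beta$, then $\pi_{\beta'}(U_{\beta'}(m))$ has positive dimension. If moreover $v,w\in\tau(\{0,1\}^*)$, then $\cL_\tau(m)\le\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Each condition has the form $\sum_{k\ge1}c_k\beta^{-k}\le c$ with $c\in\{1,m-1\}$, where $c_k=v_k$ in~\eqref{e:up} and $c_k=m-v_k$ in~\eqref{e:low}.
Passing to $\beta'$ multiplies the sum by at most $\beta/\beta'$, which proves~(i).
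By~(i), for large $k$ the uncountable set $\{v^kw,v^{k+1}w\}^\infty$ lies in $V_{\beta'}\cap U_{\beta'}(m)$.
It contains $\{x,y\}^\infty$ for two different words $x,y$ of equal length.
Since $\pi_{\beta'}$ is injective there, $\pi_{\beta'}(\{x,y\}^\infty)$ is a self-similar set with two disjoint pieces and has positive dimension.
\end{proof}

Since $\bh_0$ is admissible in base $1+m$, it follows that the code $\{0,1\}$ indeed gives $\cL(m)$, and that $\cL(m)\le1+m$.
The next lemma is Parry's argument \cite{Pa60}; for general alphabets, see \cite{Pe05}.

\begin{lemma}\label{l:compare}
If, for each suffix $\bv$ of~$\bu$, there is a sequence $\bv'\ge\bv$ with the same first letter that obeys~\eqref{e:up} at this letter, then $\bu$ satisfies the upper conditions.
The same holds with $\bv'\le\bv$ for the lower conditions.
\end{lemma}

\begin{proof}
Let $0^+=1$, $1^+=m$, and let $D$ be the supremum of $\val{\bv}-v_0^+$ over the suffixes $\bv=v_0v_1\cdots$ with $v_0\ne m$.
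If $\bv$ and $\bv'$ first differ at the index $n\ge1$, then $v_n^+\le v_n'$, thus $\val{\bv}\le\val{\bv'}+\beta^{-n}D\le v_0^++\beta^{-n}D$.
Hence $D\le\max(0,D/\beta)$, that is, $D\le0$.
For the lower conditions, replace each digit $a$ by $m-a$.
\end{proof}

We write $\inf\by$ and $\sup\by$ for the infimum and the supremum of the suffixes of~$\by$.
Call a binary subshift $X$ \emph{regular} if it contains both letters as well as the sequences $0\max X$ and $1\min X$.
Extending a run of ones to the left increases a suffix, and extending a run of zeros decreases it.
Therefore the set $\omega(\bx)$ of accumulation points of the suffixes of an aperiodic binary sequence $\bx$ is regular.
So are the orbit closures of $\ov{01}$ and of the homoclinic words in
\[
\cH=\{\sigma(\bh_0),\sigma(\bh_1):\,\sigma\in\{L,M,R\}^*\}.
\]

\begin{lemma}\label{l:mono}
Let $\tau$ be a code, $X$ a regular subshift and $\by$ a binary word with $\sup\by\le\max X$.
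Then each suffix of $\tau(\by)$ is at most a suffix of an element of $\tau(X)$ with the same first letter.
Hence the upper conditions pass from $\tau(X)$ to $\tau(\by)$.
Symmetrically, the lower conditions do so if $\inf\by\ge\min X$.
\end{lemma}

\begin{proof}
A suffix of $\tau(\by)$ is $w\tau(\by')$, where $w$ is a non-empty suffix of $\tau(a)$ and $a\by'$ is a suffix of~$\by$.
Regularity gives $a\bx'\in X$ with $\by'\le\bx'$. Compare with $w\tau(\bx')$ and use Lemma~\ref{l:compare}.
\end{proof}

Note that $L$, $M$ and $R$ are codes.
The pairs $(\inf,\sup)$ of the words $L\bh_0=\bh_0$, $L\bh_1$, $M\bh_0$, $M\bh_1$, $R\bh_0$, $R\bh_1=\bh_1$ are, in this order,
\begin{equation}\label{e:list}
(\ov0,1\ov0),\ \ (0\ov{01},\ov{10}),\ \ (0\ov{01},110\ov{01}),\ \ (001\ov{10},1\ov{10}),\ \ (\ov{01},1\ov{10}),\ \ (0\ov1,\ov1).
\end{equation}
For each $\varphi\in\{L,M,R\}$, all words $\varphi(\by)$ with $\by$ containing $01$ and $10$ have the same factors of length two.
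Consequently, if $(\sigma_n)$ is primitive, then
\begin{equation}\label{e:factors}
\text{all such words $\sigma_1\cdots\sigma_n(\by)$ have the same factors of some length $N_n\to\infty$.}
\end{equation}

\begin{lemma}\label{l:desub}
Let $\bx$ be an aperiodic binary sequence.
\begin{itemize}
\item[(i)] If $\bx$ does not end with an image of~$M$, then it has infinitely many occurrences of words of the form $011(01)^k1$ or $100(10)^k0$, $k\ge0$.
\item[(ii)] There is an $\bh\in\cH$ with $\min\omega(\bx)\le\inf\bh$ and $\sup\bh\le\max\omega(\bx)$, or there is for each $N$ an $\bh\in\cH$ whose factors of length $N$ all occur in~$\bx$.
\end{itemize}
\end{lemma}

\begin{proof}
If the occurrences of $00$ and $11$ eventually alternate, then their positions eventually have the same parity, and $\bx$ ends with an image of~$M$.
Otherwise, words $11(01)^k1$ or $00(10)^k0$ occur infinitely often. Moving to the start of the first run gives~(i).

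Suppose that $\bx$ does not end with an image of $L$, $M$ or~$R$.
Then $00$ and $11$ both occur infinitely often, and by (i) and~\eqref{e:list} the first alternative of~(ii) holds with $R\bh_0$ or $L\bh_1$.
In general, we desubstitute suffixes of $\bx$ as long as possible.
If this stops, then Lemma~\ref{l:mono} gives the first alternative.
If not, we obtain a sequence $(\sigma_n)$ such that $\bx$ ends with $\sigma_1\cdots\sigma_n(\bx_n)$ for all~$n$, with $\bx_n$ aperiodic.
For primitive $(\sigma_n)$, the second alternative follows from~\eqref{e:factors}.
If $\sigma_k=L$ for all $k>n$, then $\bx_n$ contains $0^k10^k$ for all~$k$, and we take $\bh=\sigma_1\cdots\sigma_n(\bh_0)$. The case of $R$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:code}]
Write $f(\bx)=f_{\tau(\bx)}(m)$, $g(\bx)=g_{\tau(\bx)}(m)$, and let $b$ be the infimum of $\max(f,g)$ over~$\cH$.
Lemma~\ref{l:base} gives $\cL_\tau(m)\le b$.
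If $\tau(\bx)\in V_\beta$ with $\bx$ aperiodic, then Lemmas~\ref{l:desub}, \ref{l:mono} and~\ref{l:base} give $b\le\beta$.
Therefore $\cL_\tau(m)=b$, and
\begin{equation}\label{e:aper}
\text{if $V_\beta\cap\tau(\{0,1\}^\infty)$ contains an aperiodic sequence, then $\cL_\tau(m)\le\beta$.}
\end{equation}

Both coordinates are non-decreasing along~\eqref{e:list}. By Lemma~\ref{l:mono}, this remains true after applying any $\sigma\in\{L,M,R\}^*$.
By induction, $\cH$ can thus be totally ordered so that $\inf$ and $\sup$ are both non-decreasing, with $\bh_0$ first and $\bh_1$ last.
Along this order, $f$ is non-decreasing and $g$ is non-increasing. Hence
\begin{equation}\label{e:sandwich}
\min(f(\bh),g(\bh))\le\cL_\tau(m)\le\max(f(\bh),g(\bh))\qquad(\bh\in\cH),
\end{equation}
and the third and fourth formulas hold.
By \eqref{e:list} and Lemma~\ref{l:mono}, we have $f(\sigma L\bh_1)=f(\sigma M(\ov0))$ and $g(\sigma L\bh_1)=g(\sigma M\bh_0)$.
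So the first formula follows from~\eqref{e:sandwich} for $\sigma L\bh_1$ and $\sigma M\bh_0$. The second one follows in the same way from $\sigma R\bh_0$ and $\sigma M\bh_1$.
By Lemma~\ref{l:base}, $f$ and $g$ converge along any sequence of words that have the same factors as a given word up to lengths tending to infinity.
With~\eqref{e:factors} and~\eqref{e:sandwich}, this gives the last formula.

Suppose now that none of the first four cases occurs. Then
\[
f(\sigma\bh_0)<g(\sigma\bh_0)\quad\text{and}\quad f(\sigma\bh_1)>g(\sigma\bh_1)
\]
holds for $\sigma=\mathrm{id}$.
If it holds for~$\sigma$, then it holds for one of $\sigma L$, $\sigma M$, $\sigma R$, because the first two cases are excluded for $\tau\sigma M$.
We obtain a sequence $(\sigma_n)$.
It cannot end with~$\ov L$, as $f-g$ at $\sigma L^k\bh_1$ tends to $f-g$ at $\sigma\bh_0$. Likewise, it cannot end with~$\ov R$.
So it is primitive, and $f(\bu)=g(\bu)$ for the associated Thue--Morse--Sturmian words~$\bu$.
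\end{proof}

We turn to Theorem~\ref{t:main} and denote the infimum in it by $\cK^*(m)$.
In the following three propositions, we assume that
\[
\beta<\cL(m)\quad\text{and}\quad\bu\in V_\beta\ \text{is aperiodic.}
\]
Then $\lambda>1$, and no binary homoclinic word is admissible.
By~\eqref{e:aper}, the letter $m$ occurs infinitely often in~$\bu$.
We freely discard prefixes of~$\bu$, and we assume that it does not start with~$m$.
If $0m\bv$ or $1m\bv$ is a suffix of~$\bu$, then $1+\lambda\le\val{m\bv}\le\beta$.
Hence $\beta\ge1+\lambda>2$ and, because $\beta\lambda=m+\lambda$,
\begin{equation}\label{e:afterm}
m+\lambda-\beta(m-1)\le\val{\bv}\le\beta(\beta-m)=m+\lambda-\beta^2(\lambda-1).
\end{equation}
For $0m\bv$, this is equivalent to the conditions at the first two letters.
Since $m<\beta$, a binary word is admissible as soon as its suffixes starting with $1$ have values in $[\lambda,m]$.

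The three cases depend on
\[
p=\val{\ov{10}}=\frac{\beta^2}{\beta^2-1},\qquad q=\val{\ov1}=\frac{\beta}{\beta-1}.
\]
If $m<q$, then $\beta(m-1)<m$. In that case $1m$ does not occur in~$\bu$, and neither does $m0$, by~\eqref{e:afterm}.

We also need the coding by differences that is familiar from the case $m=2$ \cite{AF09,dVK09}.
Let
\[
\Delta(10)=0,\qquad\Delta(00)=\Delta(11)=1,\qquad\Delta(01)=m,
\]
and $\Delta(s_1s_2\cdots)=\Delta(s_1s_2)\Delta(s_2s_3)\cdots$.
The images of $\Delta$ are the words in which $0$ and $m$ alternate once the ones are deleted.
Binary words without $00$ are mapped to products of $1$ and $0m$, and those without $11$ to products of $1$ and~$m0$.
Let $\widetilde M:0\mapsto10,\,1\mapsto01$.
For $ab=00,01,10,11$, the word $\Delta(a\widetilde M(b))$ is $m0,1m,10,0m$ respectively.
Moving each final $0$ to the next block shows that
\begin{equation}\label{e:theta}
\Delta\widetilde M=\theta\Delta\quad\text{up to a shift.}
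\end{equation}

\begin{proposition}\label{p:one}
If $m<q$ and $\lambda\le p$, then $m_0<m<m_1$ and $\cK^*(m)\le\beta$.
\end{proposition}

\begin{proof}
Some $m$ is followed by~$1$, so \eqref{e:afterm} gives $\lambda\le\beta(m-1)$. Thus $m>1+1/\beta>p$.
The suffixes starting with $1$ have values in $[1+p/\beta^3,p]$ for the word $[10|0]$, and in $[p,1+p/\beta]$ for $[10|1]$.
As neither word is admissible,
\begin{equation}\label{e:one}
1+p/\beta^3<\lambda\le\beta(m-1)<p.
\end{equation}
So $[01|10]$ satisfies the upper but not the lower conditions, which means that $m>m_0$.
Eliminating $m$ from the outer inequalities in~\eqref{e:one} gives $\beta^4-2\beta^3-2\beta^2+3\beta-1<0$, whence $\beta<2.39$.

By~\eqref{e:one}, we have $\beta^2(\lambda-1)>m-1$, so \eqref{e:afterm} excludes $mm$.
Every suffix starting with $0$ therefore has value at most $m(\beta+1)/\beta^2$.
An occurrence of $m10$ would give $1+\lambda\le m+1/\beta+m(\beta+1)/\beta^4$. Together with $m<1+p/\beta$, this leads to
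\[
1<p(\beta-2)+\beta^{-1}+\beta^{-2}-\beta^{-3}.
\]
The right side increases on $[2,2.39]$ and is less than $0.994$ at $2.39$, a contradiction.
Hence every $m$ lies in a factor $0m11$.

Putting $10$ in front of a sequence divides the difference between its value and $p$ by~$\beta^2$.
So a suffix of $\bu$ with value less than $p$ begins with $(10)^k0$, and one with value greater than $p$ begins with $(10)^k11$ or $(10)^km11$, for some $k\ge0$.
By~\eqref{e:one}, the value is less than $p$ at the second letter of~$11$, and greater than $p$ after~$100$.
Now $w_{2k+2}=100(10)^k1$ and $w_{2k+1}=100(10)^km1$.
It follows that $\bu$ ends with $w_{x_1}w_{x_2}\cdots$, where all \emph{block suffixes} $w_{x_k}w_{x_{k+1}}\cdots$ have values in
\[
J=[\lambda,\beta(m-1)].
\]
Some index $x_k$ is odd, thus $\lambda\le\val{100m1\ov{10}}$. Since $m<\val{1\ov{10}}$, we get $m<m_1$.

Conversely, let $\val{\bv}\in J$ and let $w$ be a non-empty suffix of some~$w_i$.
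Then $w\bv$ obeys~\eqref{e:up} at its first letter, and it obeys~\eqref{e:low} there if $w\ne w_i$.
Indeed, \eqref{e:one} and $\lambda\le p$ give
\[
p<1+\frac{\lambda}{\beta}\le\val{1\bv}\le m,\qquad 1+\lambda\le\val{m1\bv}\le m+\frac m\beta\le\beta.
\]
The remaining suffixes starting with $10$ have values at most $1+1/\beta<m$, and those inside $w_i$ have values greater than~$p$.
Lemma~\ref{l:compare} now gives the following rule for any product of the words~$w_i$.

\smallskip
\noindent$(*)$ \emph{If each of its block suffixes is at most (at least) some block suffix of~$\bu$, or a limit of these, then it satisfies the upper (lower) conditions.}
\smallskip

We have $w_01>w_11>w_21>\cdots$, and none of these words is a prefix of another.
If two of the indices $x_k$ differ by at least three, then all products of two consecutive words in between are admissible by~$(*)$, so $\cK^*(m)\le\beta$.
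Otherwise, $\bu$ ends with $\psi_i(\by)$ for some $i\ge1$ and $\by\in\{0,1,m\}^\infty$.
By~\eqref{e:aper}, we may assume that $\by$ contains both $0$ and~$m$.
If it contains $01^k0$ or $m1^km$ for some $k\ge0$, then $[w_i|w_{i+1}]$ or $[w_i|w_{i-1}]$ is admissible by~$(*)$, and we are done.

There remains the case $\by=\Delta(\bs)$ with $\bs$ aperiodic.
The maps $\bx\mapsto\Delta(a\bx)$ are increasing, $\Delta(1\bx)<\Delta(0\bx)$, and $\omega(\bs)$ is regular.
So if $\bh$ is as in the first alternative of Lemma~\ref{l:desub}(ii) for~$\bs$, then all suffixes of $\Delta(\bh)$ lie between two limits of suffixes of~$\by$, and $\psi_i\Delta(\bh)$ is admissible by~$(*)$.
In the second alternative, Lemma~\ref{l:base} gives for each $\beta'>\beta$ an $\bh\in\cH$ such that $\psi_i\Delta(\bh)$ is admissible in base~$\beta'$.
Every $\bh\in\cH$ is the image under some $\widetilde M^n$ of a homoclinic word avoiding $00$ or~$11$.
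By~\eqref{e:theta}, $\psi_i\Delta(\bh)$ is thus a homoclinic word over $\psi_i\theta^n\{1,0m\}$ or $\psi_i\theta^n\{1,m0\}$, and $\cK^*(m)\le\beta$.
\end{proof}

\begin{proposition}\label{p:two}
If $m<q$ and $\lambda>p$, then $m\in I_j$ for some $j\ge1$, and $\cK^*(m)\le\beta$.
\end{proposition}

\begin{proof}
From $p<\lambda\le\beta-1$ and $(\beta-1)p<m<q$, we get $2.24<\beta<1+\sqrt2$ and $p<1.25$.
The factor $100$ is excluded by $\beta^2(\lambda-1)>p>1$, and $mm$ is excluded by~\eqref{e:afterm}, because
\[
\beta(\beta-m)=m-(\beta^2-1)(\lambda-p)<m.
\]
So $\bu$ ends with a product of the blocks $A=10$, $B=10m$ and $C=1$.
We regard blocks also as affine maps on values.

\smallskip
\noindent\emph{Step 1: $BA$ does not occur.}
Otherwise, \eqref{e:afterm} gives $m+\lambda-\beta(m-1)\le1+m/\beta^2$.
With $\delta=q-m$ and $\eta=q-\beta^2(\lambda-1)$, this reads $\eta\ge(\beta^3-\beta^2+1)\delta$. Hence
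\[
\beta^2p\,\delta<\eta<q-p=p/\beta.
\]
Choose $k\ge0$ with $\beta^{-k-3}<\delta\le\beta^{-k-2}$.
The block $A$ maps $[q-\eta,q-\delta]$ onto $[\lambda,1+m/\beta^2]\subset(q-p/\beta,q-1/\beta)$, and $C$ divides the distance to $q$ by~$\beta$.
So $C^kA$ and $C^{k+1}A$ map $[q-\eta,q-\delta]$ into itself, with intermediate values in $[\lambda,m]$.
All their products are admissible, contrary to $\beta<\cL(m)$.

\smallskip
\noindent\emph{Step 2: the index $j$.}
Call $\val{\bv}-p$ the \emph{position} of~$\bv$, and put
\[
\kappa=\frac1{\beta+1},\qquad d=\lambda-p,\qquad e=\beta(m-1)-p,\qquad e'=e-\beta(\beta^2-1)d.
\]
Then $m-p=\kappa+e/\beta<\beta^2\kappa$, and the blocks act on positions by
\[
A(x)=\frac{x}{\beta^2},\qquad B(x)=\frac{m-p}{\beta^2}+\frac{p+x}{\beta^3},\qquad C(x)=\kappa+\frac x\beta.
\]
In any admissible word, the position after $C$ lies in $[d,e]$, and by~\eqref{e:afterm} the position after $BC$ is at most~$e'$.
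For two-sided products of words $CA^i$ and $CA^iB$, these conditions are also sufficient, since the lower bound in~\eqref{e:afterm} is then automatic.
Moreover, if $\bv$ satisfies~\eqref{e:afterm}, then
\begin{equation}\label{e:B}
\frac{\gamma\kappa}{\beta^2}\le\val{B\bv}-p\le1+\frac1\beta-p<\kappa,\qquad\text{where}\ \gamma=2+\frac1{\beta-1}+\frac1\beta>3.121.
\end{equation}

As $\bu$ is aperiodic, $BC$ occurs in it. Thus $e'\ge d$, that is, $e\ge(\beta^3-\beta+1)d$.
The position of $\ov{A^jC}$ is $z_j=\beta^{-2j}\kappa/(1-\beta^{-2j-1})$.
We have $z_0=q-p>e$ and $z_j/z_{j+1}\le\beta^2+\beta+1<\beta^3-\beta+1$, so $z_j\in[d,e]$ for some $j\ge1$.
Put $z=z_j$, $s=\beta^{-2j}$ and $P=CA^j$; note that $s\kappa<z<1.1s\kappa$.
Since the binary words $[P|A]$ and $[P|CA^{j-1}]$ are not admissible,
\begin{equation}\label{e:two}
z/\beta^2<d\le z\le e<\beta^2z.
\end{equation}
The first word violates only lower conditions and the second one only upper conditions. Hence $m\in I_j$.

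\smallskip
\noindent\emph{Step 3: the case $e'\ge z$.}
Here $\beta(\beta^2-1)d\le e-z$, so \eqref{e:two} gives $d<z/\beta$.
In $[P|B]$, the positions after $C$ lie between $z$ and $z'=sB(z/s)$, and the position after $BC$ is~$z$.
By~\eqref{e:B} and $\gamma>1.1\beta$, we have $z/\beta<z'<z$.
So $[P|B]$ is admissible, and $\cK^*(m)\le\beta$.

\smallskip
\noindent\emph{Step 4: the case $e'<z$.}
Consider a suffix of $\bu$ starting with $A^iX$, where $X\in\{B,C\}$.
If $i<j$, its position is at least $s\gamma\kappa>z$.
If $i>j$, or if $i=j$ and $X=B$, its position is less than $s\kappa<z$.
The map $A^jC$ is increasing and fixes~$z$.
Hence each $BC$ is followed by $(A^jC)^kA^jB$ or by $(A^jC)^kA^{j+1}$ for some $k\ge0$.
If $A^{j+1}$ does not occur, then $\bu$ ends in $\{B,P\}^\infty$, and \eqref{e:aper} concludes the proof.

Suppose that $A^{j+1}$ occurs. We show that $e'\ge z$, which is a contradiction.
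We have $d\le s\beta^{-2}(\kappa+e/\beta)$.
After the first block of $A^{j+1}$, the position is at least $\beta^2d>z$. So some $CA^iX$ with $i<j$ occurs, and $e\ge s\gamma\kappa$.
For $j\ge2$, we have $s(1-\beta^{-2})<0.032$ and $z<1.02s\kappa$, thus
\[
e'\ge e\big(1-s(1-\beta^{-2})\big)-s\kappa(\beta-\beta^{-1})>(3.121\cdot0.968-2)\,s\kappa>z.
\]

Let $j=1$. The occurrence of $AA$ gives $\lambda\le1+\beta^{-2}+m\beta^{-4}$, that is,
\begin{equation}\label{e:AA}
m\le\frac{\beta^2(\beta^2+1)(\beta-1)}{\beta^4-\beta+1}.
\end{equation}
Assume that $\beta\le2.3015$. The right side of~\eqref{e:AA} increases with~$\beta$, so $m<1.6225$.
But one of $CC$, $BB$, $CBC$ occurs, and these factors imply respectively
\begin{gather*}
m\ge1+\beta^{-1}+\beta^{-2}>1.623,\qquad m\ge1+\frac1{\beta^2(\beta-2)}>1.626,\\
m\ge1+\beta^{-1}+m\beta^{-3}+\beta^{-4}+\lambda\beta^{-5}>1.47014+0.09392\,m.
\end{gather*}
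(For $BB$, use~\eqref{e:afterm} and $\val{B\cdots}\le1+1/\beta$.)
Each of them contradicts $m<1.6225$, so $\beta>2.3015$.
Now $e'\ge z$ is equivalent to $\beta(\beta-m)\ge\val{\ov{110}}$, which by~\eqref{e:AA} follows from
\[
\beta^6-2\beta^5-\beta^4+2\beta^2-2\ge0.
\]
This polynomial increases for $\beta\ge2$ and exceeds $0.005$ at $2.3015$.
\end{proof}

In the last case, both holes can matter at arbitrarily small scales.
We control them by four thresholds that remain linearly ordered under Thue--Morse desubstitution.

\begin{proposition}\label{p:three}
If $m\ge q$, then $m>m_2$ and $\cK^*(m)\le\beta$.
\end{proposition}

\begin{proof}
As $[1|0]$ is not admissible, we have $\beta^2(\lambda-1)>q$, that is, $m>\beta-1+1/\beta$.
Hence $\beta<\frac{3+\sqrt5}2$ and $\beta(\beta-m)<\beta-1<q$.
Suffixes starting with $1^k0$ have values less than~$q$, and those starting with $1^km$ have values greater than~$q$.
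By~\eqref{e:afterm}, the value after $m$ is less than~$q$.
After $10$ or $m0$, it is at least $\beta^2(\lambda-1)>q$.
So $\bu$ ends with $\Delta(\bs)$ for an aperiodic binary sequence~$\bs$.

If $1m$ occurs, then $1+\lambda\le\beta(m-1)$, that is, $m\ge1+\beta/(\beta^2-\beta-1)$.
With $\beta-1+1/\beta<m\le2$, this gives
\begin{equation}\label{e:three}
1+\sqrt2\le\beta<2.62,\qquad m>1.9.
\end{equation}
Suppose that $m\le1.9$. Then $1m$ does not occur and $\beta<2.5$, so $\beta-1<1+\lambda/\beta$ excludes $m11$.
Thus $\bu$ ends with a product of $m0$ and $m10$ in which both words occur.
Since $\val{m0\cdots}\le m+1/\beta$, all suffixes starting with $m$ have values at most $\val{\ov{m10}}$. Therefore
\begin{equation}\label{e:m2}
1+\lambda\le\val{m0\ov{m10}}\qquad\text{if}\ m\le1.9.
\end{equation}
Together with $\lambda>\val{10\ov1}$, this proves that $m>m_2$.

From now on we assume that $\beta<\cK^*(m)$ and derive a contradiction.
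By~\eqref{e:aper}, $\bu$ does not end in $\{1,0m\}^\infty$. So $1m$ occurs and \eqref{e:three} holds.

\smallskip
\noindent\emph{Step 1: four functionals.}
For a binary sequence~$\bx$, let $\bx^*$ be $\bx$ or its complement, whichever starts with~$0$.
Put $\varepsilon=2-m$, $H=(m-\lambda)/2$ and, for $\bx=x_1x_2\cdots$ with $x_1=0$,
\[
F(\bx)=\frac m2(\beta-1)\pi_\beta(\bx),\qquad E(\bx)=\sum_{k:\,x_k=x_{k+1}}\beta^{-k}<1,
\]
\begin{align*}
\Phi_1&=F+\tfrac\varepsilon2(1+E), & \Phi_2&=F+\tfrac\varepsilon2(1-E),\\
\Phi_3&=F-\tfrac\varepsilon2(1-E), & \Phi_4&=F-\tfrac\varepsilon2(1+E).
\end{align*}
The digit $\Delta(ab)$ is $\frac m2(1+b-a)$, plus $\frac\varepsilon2$ if $a=b$. Hence, for every binary~$\bx$,
\[
\pi_\beta(\Delta(\bx))=\tfrac\lambda2+(-1)^{x_1}F(\bx^*)+\tfrac\varepsilon2E(\bx^*).
\]
It follows that the conditions at the first letter of $\Delta(a\bx)$ are equivalent to
\[
\Phi_i(\bx^*)\le H,\qquad\text{where $i=1,2,3,4$ for $ax_1=00,01,10,11$ respectively.}
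\]
Here the lower condition for $00$ and the upper condition for $11$ are automatic, because $F,E\ge0$ and $\varepsilon(1+E)\le\varepsilon q\le2H$.

Clearly $\Phi_1\ge\Phi_2\ge\Phi_3\ge\Phi_4$.
If $\bx<\by$ first differ at the index~$k$, then $F(\by)-F(\bx)\ge\frac m2(\beta-2)\beta^{-k}$ and $|E(\by)-E(\bx)|\le\beta^{2-k}/(\beta-1)$.
By~\eqref{e:three}, each $\Phi_i$ is therefore increasing.

\smallskip
\noindent\emph{Step 2: desubstitution.}
If $\bs$ ends with an image of $\widetilde M^{n+1}$, then it contains all factors of length $2^n$ of all images of~$\widetilde M^n$.
If this held for all~$n$, then Lemma~\ref{l:base} and~\eqref{e:theta} would give $\cK^*(m)\le\beta$.
So $\bs$ ends with $\widetilde M^n(\br)$ for some $n\ge0$ and an aperiodic $\br$ that does not end with an image of~$M$.
By~\eqref{e:aper} and~\eqref{e:theta}, $\br$ contains $00$ infinitely often.

The word $\widetilde M^n(a)$ ends with~$a$. It starts with $a$ for even $n$ and with $1-a$ for odd~$n$.
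Let $\by$ be a binary word. At the boundary between the images of $y_{k-1}$ and $y_k$, the condition for $\Delta\widetilde M^n(\by)$ is $\Phi_i(M^n((y_ky_{k+1}\cdots)^*))\le H$, where $i$ depends only on $y_{k-1}y_k$ and the parity of~$n$.
One of the pairs $00$, $01$ has $i=1$, and both occur in~$\br$. Thus $\Phi_1(M^n(\ov0))\le H$.
A suffix $\bx$ of $\widetilde M^n(\by)$ that starts inside a block satisfies, for some $l<n$ and some~$\bz$,
\[
\bx^*=M^l(0M(\bz))\le M^{l+1}(\ov0)\le M^n(\ov0).
\]
So the conditions inside the blocks always hold.
Consequently, there are sequences $\bt_{ab}$ starting with~$0$ such that, for two-sided~$\by$, the word $\Delta\widetilde M^n(\by)$ is admissible if and only if
\begin{equation}\label{e:thr}
(y_ky_{k+1}\cdots)^*\le\bt_{y_{k-1}y_k}\quad\text{for all}\ k.
\end{equation}
The sequence $\br$ satisfies~\eqref{e:thr} for $k\ge2$.
Listed according to $\Phi_1,\dots,\Phi_4$, the thresholds are
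\[
\bt_{00}\le\bt_{01}\le\bt_{10}\le\bt_{11}\quad(n\ \text{even}),\qquad
\bt_{01}\le\bt_{00}\le\bt_{11}\le\bt_{10}\quad(n\ \text{odd}).
\]

Each word $\by$ in the following table satisfies~\eqref{e:thr} if all thresholds are at least the entries in its row.
\[
\begin{array}{l|cccc}
\by & \bt_{00} & \bt_{01} & \bt_{10} & \bt_{11}\\ \hline
{[01|1]}\rule{0pt}{2.6ex} & - & \ov{01} & 01\ov{10} & \ov{01}\\
{[10|110^j]},\ j\ge2 & \ov{01} & \ov{01} & 0110^j\ov{10} & 01^j\ov{01}\\
{[1|0]} & - & \ov0 & 0\ov1 & 01\ov0\\
{[110|10]} & - & 01\ov{001} & \ov{011} & 010\ov1\\
{[110|1]} & - & 00\ov1 & 0111\ov{011} & 010\ov1
\end{array}
\]
By~\eqref{e:theta}, $\Delta\widetilde M^n(\by)$ is a homoclinic word over $\theta^n\{m0,m101^{j-1}\}$ in the second row, and over $\theta^n\{1,0m\}$ in the others.
Since $\beta<\cK^*(m)$, every row must fail, except possibly the second one when $n$ is odd.

\smallskip
\noindent\emph{Step 3: even $n$.}
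The first row shows that $\bt_{01}<01\ov{10}$, so $0100(10)^k0$ does not occur in~$\br$.
By Lemma~\ref{l:desub}(i), words $011(01)^k1$ or $1100(10)^k0$ occur infinitely often.
In particular, $11$ occurs after $00$, which gives a factor $0(01)^k1$ with $k\ge1$. Thus $\bt_{00}>\ov{01}$.
The first row now gives $\bt_{10}<01\ov{10}$.
So $011(01)^k1$ does not occur, hence $1100(10)^k0$ does, and $\bt_{11}>01\ov{10}$.
The second row with $j=2$ then yields $\bt_{10}<01100\ov{10}$.

Therefore every $011$ is followed by a word $00(10)^k0$.
Likewise, $0100$ would be followed by a word $11(01)^k1$, so it does not occur.
Hence $\br$ ends with a product of words $110^j(10)^k$ with $j\ge3$, $k\ge0$.
If two exponents $j<j'$ occur infinitely often, then $\bt_{10}>0110^j\ov{10}$ and $\bt_{11}>01^j\ov{01}$, contrary to the second row.
The same holds if the exponents are unbounded.
Otherwise $\br$ ends in $\{10,110^j\}^\infty$ for some~$j$, contrary to~\eqref{e:aper}.

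\smallskip
\noindent\emph{Step 4: odd $n$.}
Lemma~\ref{l:desub}(i) gives $\bt_{10}>01\ov{10}$, so the first row forces $\bt_{01}<\ov{01}$.
Thus $0100$ does not occur in~$\br$, and $\br$ contains $0011$ or $110^j10$ with $j\ge2$.

For $\bx$ starting with~$01$, we write $F_\bx$, $E_\bx$, $\Phi_{i,\bx}$ for the values at $M^n(\bx)$.
With $\rho=\beta^{-2^n}\le\beta^{-2}$, there is a constant $c>0$ such that
\[
F_\bx-F_\by=c\sum_{k\ge3}(x_k-y_k)\rho^{k-3}.
\]
The word $M^n(\bx)$ is an image of $M$ that starts with $0110$, so $\beta^{-2}\le E_\bx\le1/(\beta^2-1)$.
By~\eqref{e:three}, we have $0.145<\beta^{-2}<0.172$, $E_\bx<0.21$ and $|E_\bx-E_\by|<0.04$.

If $0011$ occurs, take $\bx=011\ov0\le\bt_{00}$, $\by=\ov{01}$ and $\bz=0\ov1$.
From $\Phi_{2,\bx}\le H<\Phi_{1,\by}$, we get $0.8c<F_\bx-F_\by<0.21\varepsilon$.
Then $\Phi_{4,\bz}-\Phi_{2,\bx}\le0.21c-0.98\varepsilon<0$, so $\bt_{10}=0\ov1$.
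This contradicts the third row.

Otherwise, we have $\bt_{01}\ge01\ov0$ and $\bt_{11}\ge\bx:=01101\ov0$, thus $\Phi_{3,\bx}\le H$.
If $\by>\bt_{01}$, then $\Phi_{1,\by}>H$, which gives $F_\bx-F_\by<1.02\varepsilon$.
Moreover, $\Phi_{4,\bz}\le\Phi_{3,\bx}+F_\bz-F_\bx-\varepsilon\beta^{-2}$ for all $\bz$ starting with~$01$. Hence
\[
\by>\bt_{01}\quad\text{and}\quad1.02\,(F_\bz-F_\bx)\le\beta^{-2}(F_\bx-F_\by)\quad\Longrightarrow\quad\bz\le\bt_{10}.
\]
For $\by=\ov{01}$ and $\bz=\ov{011}$, we have $F_\bx-F_\by>0.8c$ and $F_\bz-F_\bx\le c\rho^3/(1-\rho)<0.04c\beta^{-2}$.
So $\bt_{10}\ge\ov{011}$, and the fourth row forces $\bt_{01}<01\ov{001}$.
We can therefore take $\by=01\ov{001}$ and $\bz=0111\ov{011}$, for which
\[
F_\bx-F_\by>0.99c,\qquad F_\bz-F_\bx\le c\Big(\rho-\rho^2+\frac{\rho^3}{1-\rho}\Big)<0.9c\beta^{-2}.
\]
This gives $\bt_{10}\ge0111\ov{011}$, contrary to the last row.
\end{proof}

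\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\beta<\cK^*(m)$. Then $\beta<\cL(m)\le1+m$, so $U_\beta(m)\subseteq V_\beta$.
By Propositions~\ref{p:one}, \ref{p:two} and~\ref{p:three}, this set contains no aperiodic sequence, and it is countable.
Let $\beta>\cK^*(m)$. By the proof of Theorem~\ref{t:code}, some homoclinic word is admissible in a base smaller than~$\beta$.
By Lemma~\ref{l:base}, $\pi_\beta(U_\beta(m))$ has positive dimension.
\end{proof}

\begin{proof}[Proof of the examples]
Denote the claimed value by~$\beta_0$. In each case, $\beta_0<\cL(m)$ by the formulas of~\cite{St20}.
We give an admissible homoclinic word in base~$\beta_0$, and we exclude an aperiodic $\bu\in V_\beta$ for $\beta<\beta_0$.

(a) In base~$\beta_0$, we have~\eqref{e:one}, and the block suffixes of $[w_1|w_2]$ have values in $[\lambda,\val{\ov{w_1}}]\subset[\lambda,1.167]\subset J$. So this word is admissible.
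For $\beta<\beta_0$, Proposition~\ref{p:one} applies, and $1+\lambda/\beta^2>1.2>\beta(m-1)$ excludes~$w_0$.
Then $\bu$ has a block suffix that is at most $w_2\ov{w_1}$. By~$(*)$, the word $[w_1|w_2]$ satisfies the lower conditions, which is false for $\beta<\beta_0$.

(b) The lower bound is~\eqref{e:m2}.
We have $\beta_0>2.459$, thus $\val{\ov{m10}}\le\beta_0$ and $1+(1+\lambda)/\beta_0^2\ge\lambda$ in this base. So $[m10|m0]$ is admissible.

(c) Here $2.4717<\beta_0<2.481$, and $\beta_0$ solves $1+\lambda=\beta(m-1)$.
In this base, $\val{\ov{m0}}=1+\lambda$, $\val{1\ov{m0}}=m$ and $y=\val{101\ov{m0}}=1+m/\beta^2\ge\lambda$.
Since $\beta(\beta-m)-y=(\beta^2-1)(y-\lambda)\ge0$, the word $[m0|m101]$ is admissible.
For $\beta<\beta_0$, Proposition~\ref{p:three} applies and $1m$ is excluded.
So is $0m1$, because $m+\beta^{-1}+(1+\lambda)\beta^{-3}>\beta$.
Thus $\bu$ would end with $\ov{m0}$.
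\end{proof}

\section{Final remarks and open questions}
For $m_2<m<2$, only finitely many powers of $\theta$ are needed in Theorem~\ref{t:main}.
Indeed, if $2^{-2^n}\le(2-m)/2$, then $\Phi_3(M^n(0\ov1))\le\Phi_1(M^n(\ov0))$.
So the third row of the table already gives a contradiction when the desubstitution reaches this level.

We do not claim that the lists $\mathcal{T}(m)$ are minimal, and we have not located all the parameters at which the optimal code changes.
In particular, we do not know whether the codes $\theta^{2n}\{m0,m101^j\}$ with $j\ge2$ are all needed.
Is $\cK$ locally algebraic outside a closed set of Hausdorff dimension zero?

The proof uses the relation $\beta\lambda=m+\lambda$ between the two holes, and the margin in the case $j=1$ of Proposition~\ref{p:two} is small.
It therefore does not extend directly to arbitrary pairs of holes or to larger alphabets.
Is there a comparable list of codes for alphabets with four letters?

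\end{document}
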